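# A square-root supermartingale proof of the complexity theorems for multilevel stochastic approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dereich and Müller-Gronbach showed that multilevel Robbins–Monro and Polyak–Ruppert schemes find a zero of $\theta\mapsto\mathbb E F(\theta,U)$ with the same $L^p$-type complexity as multilevel Monte Carlo for a single expectation. We give a short proof. The square root of the usual mean-square supermartingale is again a supermartingale, and it is 1-Lipschitz in the noise. Burkholder's inequality therefore turns a second-moment computation into a maximal $L^p$ bound for every real $p\ge2$. One choice of weights then gives the Robbins–Monro theorem. A second choice and a summation by parts give the Polyak–Ruppert theorem.

## 1. The theorems

We use the setting of Dereich and Müller-Gronbach [DM]. Statements and numbering refer to the arXiv version.

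Fix $p\in[2,\infty)$ and an inner product on $\mathbb R^d$ with norm $|\cdot|$. Write $\|X\|_p=(\mathbb E|X|^p)^{1/p}$. The symbol $\lesssim$ hides a finite deterministic constant that may depend on the fixed parameters, but not on time indices, levels or the state $\theta$.

Let $U$ be a random variable with values in a measurable space $\mathcal U$. Let $F,F_1,F_2,\ldots:\mathbb R^d\times\mathcal U\to\mathbb R^d$ be product-measurable, with all $F(\theta,U)$ and $F_j(\theta,U)$ integrable. Put
$$f(\theta)=\mathbb EF(\theta,U),\qquad F_0=0,\qquad P_j=F_j-F_{j-1}.$$

### Assumptions

**(A)** There are $\theta^*\in\mathbb R^d$ and $L,L'>0$ such that, for all $\theta$,
$$\langle\theta-\theta^*,f(\theta)\rangle\le-L|\theta-\theta^*|^2,\qquad \langle\theta-\theta^*,f(\theta)\rangle\le-L'|f(\theta)|^2 .$$

**(B)** There are a matrix $H$ and $L'',\lambda>0$ such that, for all $\theta$,
$$|f(\theta)-H(\theta-\theta^*)|\le L''|\theta-\theta^*|^{1+\lambda}.$$

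**(C1)** There are $M>1$, $\alpha\ge\beta>0$ and measurable $\Gamma_1,\Gamma_2:\mathbb R^d\to(0,\infty)$ such that, for all $\theta$ and $j\ge1$,
$$\|P_j(\theta,U)-\mathbb EP_j(\theta,U)\|_p\le\Gamma_1(\theta)M^{-\beta j},\qquad |\mathbb EF_j(\theta,U)-f(\theta)|\le\Gamma_2(\theta)M^{-\alpha j}.$$
One sample of $P_j(\theta,U)$ has cost $C_j$, where $0<C_j\lesssim M^j$.

**(C2)** Put $\bar\beta=\min(\beta,\frac12)$. There is $\beta_1\in[0,\bar\beta]$, with $\beta_1<\frac12$ if $\beta=\frac12$, such that
$$\Gamma_1(\theta)\lesssim(1+|\theta|)^{\beta_1p},\qquad\Gamma_2(\theta)\lesssim(1+|\theta|)^{\alpha p}.$$

### The algorithm

Take $\gamma_0,\sigma_0,\varepsilon_0>0$, $s\in(0,1]$ and $r>-s$. Set
$$\rho=\frac{1+r}2,\qquad\gamma_n=\gamma_0n^{-s},\qquad\sigma_n^2=\sigma_0^2n^{-r},\qquad\varepsilon_n=\varepsilon_0n^{-\rho}.$$
Let $m_n(\theta)$ be the least integer $m\ge1$ with $\Gamma_2(\theta)M^{-\alpha m}\le\varepsilon_n$. Define
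$$S(m)=\begin{cases}M^{m(1/2-\bar\beta)},&\beta\ne\frac12,\\ m,&\beta=\frac12,\end{cases}\qquad N_{n,j}(\theta)=\Big\lceil\frac{\Gamma_1(\theta)^2}{\sigma_n^2}\,S(m_n(\theta))\,M^{-j(\beta+1/2)}\Big\rceil .$$
With independent copies $U_{n,j,i}$ of $U$ and a deterministic $\theta_0$, put
$$Z_n(\theta)=\sum_{j=1}^{m_n(\theta)}\frac1{N_{n,j}(\theta)}\sum_{i=1}^{N_{n,j}(\theta)}P_j(\theta,U_{n,j,i}),\qquad\theta_n=\theta_{n-1}+\gamma_nZ_n(\theta_{n-1}).$$
The cost of the first $n$ steps is
$$\operatorname{cost}_n=\mathbb E\sum_{k=1}^n\ \sum_{j=1}^{m_k(\theta_{k-1})}N_{k,j}(\theta_{k-1})\,C_j .$$

### Statements

The first theorem is the central result of [DM].

**Theorem 1** ([DM, Theorem 3.1]). *Assume (A), (C1) and (C2). Let $s=1$ and $\gamma_0>\rho/L$. For every $\eta\in(0,\rho)$,*
$$\Big\|\sup_{k\ge n}k^\eta|\theta_k-\theta^*|\Big\|_p\lesssim n^{-(\rho-\eta)}\qquad(n\ge1).\tag{1}$$
*In particular, $n^{\rho-\delta}|\theta_n-\theta^*|\to0$ almost surely for every $\delta>0$. If moreover*
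$$\alpha>\bar\beta\quad\text{and}\quad r\ge\frac{\bar\beta}{\alpha-\bar\beta},\tag{2}$$
*then*
$$\operatorname{cost}_n\lesssim\begin{cases}n^{2\rho},&\beta>\frac12,\\ n^{2\rho}\ln^2(n+1),&\beta=\frac12,\\ n^{2\rho(1+\frac{1-2\beta}{2\alpha})},&\beta<\frac12.\end{cases}\tag{3}$$

In [DM, Theorem 3.1] the second inequality in (2) is required to be strict.

**Theorem 2** ([DM, Theorem 3.2]). *Assume (A), (B), (C1) and (C2). Let $s<1$, and let $b_k=b_0k^t$ with $b_0>0$ and $t\ge r/2$. Let $q\ge1$ satisfy*
$$\frac p{1+\lambda}\le q<p,\qquad\frac{1+r}{s+r}\le\frac pq .$$
*Then $\bar\theta_n=\sum_{k=1}^nb_k\theta_k\big/\sum_{k=1}^nb_k$ satisfies*
$$\|\bar\theta_n-\theta^*\|_q\lesssim n^{-\rho}\qquad(n\ge1).$$
*If (2) holds, so does (3).*

The condition $q\ge1$ is tacit in [DM], whose proof uses the triangle inequality in $L^q$. Our appendix shows that the theorem is false without it.

## 2. Previous work and what is new

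**Previous work.** The rates (3) are those of Giles [G] for a single expectation. Frikha [F] combined the multilevel method with stochastic approximation through a different algorithm and proved central limit theorems.

The only complete proof of Theorems 1 and 2 that I know is the one in [DM]. Several later papers treat related questions.

- Jentzen, Kuckuck, Neufeld and von Wurstemberger [JKNW] prove fixed-time $L^p$ rates for unbiased noise, which may grow with the state. They use the Lyapunov functions $|x|^p$ and induction over even $p$.
- Van Neerven and Veraar [NV] extend Pinelis's Burkholder–Rosenthal inequality to recursions with predictable contractions in 2-smooth Banach spaces.
- Chandak [C] gives elementary mean-square and all-time concentration bounds using auxiliary iterates. The concentration bounds assume almost sure bounds on the noise in terms of the state.

**What is new.** The contribution is the proof of the error bounds. It has two main simplifications.

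First, the algorithm controls the *conditional* moments of its noise, whereas [DM] retains only unconditional moments. With conditional bounds, the required maximal inequality has a proof of a few lines (Lemma 3). As a statement, Lemma 3 could be deduced from the inequality in the appendix of [DM]. The point is that this easy case suffices. We never expand any power of the norm other than the square.

Second, a single weight sequence handles the times before and after $n$ together. Thus (1) is obtained directly, with no preliminary fixed-time estimate and no division of time into blocks.

| Task | In [DM] | Here |
|---|---|---|
| Maximal inequality | Induction over time with random orthogonal maps, a convexity argument and a truncation (appendix) | Jensen's inequality for a square root |
| Estimate (1) | Fixed-time bounds, then time blocks and estimates of their growth (2.2, 2.4, 2.7, 2.8) | One weight and two power sums |
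| Averaging | A coupled linearised process and estimates of sums of matrix products (2.10–2.12) | One weight and summation by parts |

**Credit for the ingredients.** Adding a tail sum to obtain a supermartingale is the device of Robbins and Siegmund [RS]. Bounding the martingale increments of a norm through its Lipschitz property goes back to Yurinskii [Y]. Square roots of a similar form occur in pathwise proofs of the Burkholder–Davis–Gundy inequalities [BS]. Summation by parts is standard for averaged schemes; see [BM]. The multilevel computations in Sections 4 and 7 are condensed versions of those in [G] and [DM, Proposition 3.5].

No result of [DM] is used. We do not reprove its auxiliary results for more general step sizes and noise.

**The one quoted inequality.** For $\mathbb R^d$-valued or real martingale differences $(d_k)$ and $p\ge2$,
$$\Big\|\sup_n\Big|\sum_{k\le n}d_k\Big|\Big\|_p\le\kappa\Big(\sum_k\|d_k\|_p^2\Big)^{1/2},\tag{4}$$
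where $\kappa$ depends only on $p$ and $d$. This follows from the textbook inequalities of Doob and Burkholder [HH, Theorems 2.2 and 2.10], applied in orthonormal coordinates, and the triangle inequality in $L^{p/2}$. The proof in [DM] uses this input as well.

## 3. The square-root lemma

Given a filtration $(\mathcal F_k)$, write $\mathbb E_k=\mathbb E[\,\cdot\mid\mathcal F_k]$.

**Lemma 3.** *Let $(X_k)_{k\ge0}$ be adapted, with $X_0\in L^p$. Suppose that $X_k=A_k+D_k$ for $k\ge1$, where $A_k$ is $\mathcal F_{k-1}$-measurable and, for deterministic $c_k\ge0$,*
$$|A_k|^2\le|X_{k-1}|^2+c_k^2,\qquad\mathbb E_{k-1}D_k=0,\qquad\mathbb E_{k-1}|D_k|^p\le c_k^p .$$
*Then*
$$\Big\|\sup_{k\ge0}|X_k|\Big\|_p\le\|X_0\|_p+(\sqrt2+2\kappa)\Big(\sum_{k\ge1}c_k^2\Big)^{1/2}.$$

*Proof.* We may assume that the sum is finite. By induction, every $X_k$ is in $L^p$. Put
$$T_k=2\sum_{j>k}c_j^2,\qquad Y_k=\sqrt{|X_k|^2+T_k},\qquad d_k=Y_k-\mathbb E_{k-1}Y_k .$$
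Since $\mathbb E_{k-1}|D_k|^2\le c_k^2$,
$$\mathbb E_{k-1}Y_k^2=|A_k|^2+\mathbb E_{k-1}|D_k|^2+T_k\le Y_{k-1}^2 .$$
Jensen's inequality gives $\mathbb E_{k-1}Y_k\le Y_{k-1}$, that is, $Y_k-Y_{k-1}\le d_k$. Hence
$$|X_n|\le Y_n\le|X_0|+\sqrt{T_0}+\sum_{k=1}^nd_k .$$
The map $x\mapsto\sqrt{|x|^2+T_k}$ is 1-Lipschitz. So $Y_k$ differs by at most $|D_k|$ from the $\mathcal F_{k-1}$-measurable variable $\sqrt{|A_k|^2+T_k}$. Therefore $\|d_k\|_p\le2\|D_k\|_p\le2c_k$, and (4) finishes the proof. ∎

## 4. A weighted bound for the algorithm

Assume (A) and (C1). Put
$$x_k=\theta_k-\theta^*,\qquad a=\frac{s+r}2\in(0,\rho].$$

We first record the bias and noise of one step. Summing a geometric series gives
$$\sum_{j=1}^mM^{j(1/2-\beta)}\lesssim S(m).\tag{5}$$
Fix $\theta$ and write $m=m_k(\theta)$. By telescoping, $\mathbb EZ_k(\theta)=\mathbb EF_m(\theta,U)$, which is within $\varepsilon_k$ of $f(\theta)$. Applying (4) to the independent centred summands, and then (5), gives
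$$\|Z_k(\theta)-\mathbb EZ_k(\theta)\|_p^2\lesssim\sum_{j=1}^m\frac{\Gamma_1(\theta)^2M^{-2\beta j}}{N_{k,j}(\theta)}\le\frac{\sigma_k^2}{S(m)}\sum_{j=1}^mM^{j(1/2-\beta)}\lesssim\sigma_k^2 .$$

Let $\mathcal F_k$ be generated by the $U_{n,j,i}$ with $n\le k$. Both bounds are uniform in $\theta$, and the samples of step $k$ are independent of $\mathcal F_{k-1}$. Consequently
$$x_k=x_{k-1}+\gamma_k\big(f(\theta_{k-1})+R_k+\xi_k\big),\tag{6}$$
where $R_k$ is $\mathcal F_{k-1}$-measurable and
$$|R_k|\le\varepsilon_k,\qquad\mathbb E_{k-1}\xi_k=0,\qquad\mathbb E_{k-1}|\xi_k|^p\lesssim\sigma_k^p .$$
By (A) and Cauchy–Schwarz, $|f(\theta)|\le|\theta-\theta^*|/L'$. In particular, every $x_k$ is in $L^p$.

**Proposition 4.** *Fix $\ell\in(0,L)$ and any sufficiently large integer $k_0$. If deterministic weights $w_k\ge0$ satisfy*
$$(1-2\ell\gamma_k)\,w_k^2\le w_{k-1}^2\qquad(k>k_0),\tag{7}$$
*then, with a constant independent of the weights,*
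$$\Big\|\sup_{k\ge k_0}w_k|x_k|\Big\|_p^2\lesssim w_{k_0}^2+\sum_{k>k_0}w_k^2\,\gamma_k\,k^{-2a}.$$

*Proof.* Let $v_k=x_{k-1}+\gamma_k(f(\theta_{k-1})+R_k)$ and $\delta=L-\ell$. Expand the square, using (A) and $2\langle x_{k-1},R_k\rangle\le\delta|x_{k-1}|^2+\varepsilon_k^2/\delta$:
$$|v_k|^2\le\Big(1-2L\gamma_k+\delta\gamma_k+\frac{2\gamma_k^2}{L'^2}\Big)|x_{k-1}|^2+\Big(\frac1\delta+2\gamma_k\Big)\gamma_k\varepsilon_k^2 .$$
If $k_0$ is so large that $2\gamma_{k_0}\le\delta L'^2$, the first bracket is at most $1-2\ell\gamma_k$ for $k>k_0$. Also $\varepsilon_k^2+\gamma_k\sigma_k^2\lesssim k^{-2a}$. So, by (6) and (7), Lemma 3 applies from time $k_0$ with
$$X_k=w_kx_k,\qquad A_k=w_kv_k,\qquad D_k=w_k\gamma_k\xi_k,\qquad c_k^2=Cw_k^2\gamma_kk^{-2a},$$
where $C$ does not depend on the weights. ∎

## 5. The error bound in Theorem 1

Here $s=1$ and $a=\rho$. Choose $\mu$ and $\ell$ with $\rho<\mu<\ell\gamma_0<L\gamma_0$. Fix $k_0$ large enough for Proposition 4 and such that
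$$(1-1/k)^{2\mu}\ge1-2\ell\gamma_0/k\qquad(k>k_0).$$
For $n\ge k_0$, take
$$w_k=\min\{(k/n)^\mu,\ (k/n)^\eta\}.$$
Since $\eta<\mu$, we have $w_{k-1}/w_k\ge(1-1/k)^\mu$, so (7) holds. As $\eta<\rho<\mu$, Proposition 4 gives
$$\Big\|\sup_{k\ge n}\Big(\frac kn\Big)^\eta|x_k|\Big\|_p^2\lesssim n^{-2\mu}+n^{-2\mu}\sum_{k=1}^nk^{2\mu-2\rho-1}+n^{-2\eta}\sum_{k>n}k^{2\eta-2\rho-1}\lesssim n^{-2\rho}.$$
This is (1) for $n\ge k_0$. The finitely many smaller $n$ only change the constant, because each $x_k$ is in $L^p$.

For the almost sure statement, choose $\eta\in(0,\rho)$ with $\eta>\rho-\delta$. By (1), $\sup_kk^\eta|x_k|<\infty$ almost surely, so $k^{\rho-\delta}|x_k|\to0$. ∎

## 6. The error bound in Theorem 2

**Step 1: the iterates.** Take $\ell=L/2$. Since $s<1$, we can fix $k_0$ large enough for Proposition 4 and such that $(1-1/k)^{2a}\ge1-\ell\gamma_k>0$ for $k>k_0$. Given $n\ge k_0$, put
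$$\pi_k=\prod_{j=k+1}^n(1-\ell\gamma_j),\qquad w_k^2=k^{2a}\pi_k\qquad(k_0\le k\le n),$$
and $w_k=0$ for $k>n$. For $k_0<k\le n$ we have $w_{k-1}^2/w_k^2\ge(1-\ell\gamma_k)^2$, so (7) holds. Since $\ell\gamma_k\pi_k=\pi_k-\pi_{k-1}$, the sum in Proposition 4 telescopes and is at most $1/\ell$. Finally $w_{k_0}\le k_0^a$ and $w_n=n^a$. After adjusting the constant for $n<k_0$, we get
$$\|x_n\|_p\lesssim n^{-a}\qquad(n\ge1).\tag{8}$$

**Step 2: summation by parts.** Put $u_0=0$ and $u_k=b_k/\gamma_{k+1}$ for $k\ge1$. Multiply (6) at time $k+1$ by $u_k$ and sum:
$$\sum_{k=1}^nb_kf(\theta_k)=u_nx_{n+1}-\sum_{k=1}^n(u_k-u_{k-1})x_k-\sum_{k=1}^nb_kR_{k+1}-\sum_{k=1}^nb_k\xi_{k+1}.$$
We have $u_k\lesssim k^{t+s}$ and, by the mean value theorem, $|u_k-u_{k-1}|\lesssim k^{t+s-1}$. Also $s-a\le1-\rho$. Use (8) for the first two terms, $|R_{k+1}|\le\varepsilon_{k+1}$ for the third, and (4) for the last:
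$$\Big\|\sum_{k=1}^nb_kf(\theta_k)\Big\|_p\lesssim n^{t+1-\rho}+\sum_{k=1}^nk^{t-\rho}+\Big(\sum_{k=1}^nk^{2t-r}\Big)^{1/2}\lesssim n^{t+1-\rho}.\tag{9}$$
The last step uses $t\ge r/2$, which gives $t-\rho\ge-\frac12$. So far neither (B) nor $q$ has been used.

**Step 3: replacing $f$ by $H$.** By (B), $Hx=\lim_{h\downarrow0}f(\theta^*+hx)/h$. Hence (A) gives $\langle x,Hx\rangle\le-L|x|^2$, and so $|Hx|\ge L|x|$.

Since $f$ grows at most linearly and $1\le p/q\le1+\lambda$,
$$|f(\theta_k)-Hx_k|\lesssim\min\{|x_k|,|x_k|^{1+\lambda}\}\le|x_k|^{p/q}.$$
The hypothesis $(1+r)/(s+r)\le p/q$ says that $ap/q\ge\rho$. So (8) gives $\|f(\theta_k)-Hx_k\|_q\lesssim k^{-\rho}$. By (9) and the triangle inequality in $L^q$,
$$L\Big\|\sum_{k=1}^nb_kx_k\Big\|_q\le\Big\|\sum_{k=1}^nb_kHx_k\Big\|_q\lesssim n^{t+1-\rho}+\sum_{k=1}^nk^{t-\rho}\lesssim n^{t+1-\rho}.$$
Divide by $\sum_{k=1}^nb_k\gtrsim n^{t+1}$. ∎

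## 7. The cost bound in both theorems

Put $\tau=(1-2\bar\beta)\rho/\alpha$. Let $\Lambda_k=\ln^2(k+1)$ if $\beta=\frac12$, and $\Lambda_k=1$ otherwise. Then (3) reads $\operatorname{cost}_n\lesssim n^{1+r+\tau}\Lambda_n$. Condition (2) gives $r\alpha\ge2\bar\beta\rho$, that is,
$$\rho/\alpha\le r+\tau.\tag{10}$$

Fix $\theta$, and write $V=(1+|\theta|)^p$ and $m=m_k(\theta)$. By the minimality of $m$ and (C2),
$$M^m\lesssim1+(\Gamma_2(\theta)/\varepsilon_k)^{1/\alpha}\lesssim Vk^{\rho/\alpha}.$$
Using (C2) again,
$$\Gamma_1(\theta)^2S(m)^2\lesssim\begin{cases}V^{2\beta_1+1-2\bar\beta}\,k^\tau,&\beta\ne\frac12,\\ V^{2\beta_1}\big(\ln V+\ln(k+1)\big)^2,&\beta=\frac12.\end{cases}$$
By the restrictions on $\beta_1$, both expressions are $\lesssim Vk^\tau\Lambda_k$. Now $\lceil y\rceil\le1+y$, (5) and (10) give
$$\sum_{j=1}^mN_{k,j}(\theta)C_j\lesssim M^m+\sigma_k^{-2}\Gamma_1(\theta)^2S(m)^2\lesssim Vk^{r+\tau}\Lambda_k .$$
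By (1) or (8), $\sup_k\mathbb E(1+|\theta_k|)^p<\infty$. Set $\theta=\theta_{k-1}$, take expectations and sum over $k\le n$. Since $r+\tau>0$, this yields (3). Theorems 1 and 2 are proved. ∎

**Remark (convex domains).** The same proof gives the projected version of Theorem 1 [DM, Extension 4.2]. Suppose that the assumptions hold on a closed convex set containing $\theta_0$ and $\theta^*$. Let $\theta_k$ be the orthogonal projection onto that set of $\theta_k'=\theta_{k-1}+\gamma_kZ_k(\theta_{k-1})$. In the proof of Proposition 4, take $X_k=w_k(\theta_k'-\theta^*)$. Since $w_k|x_k|\le|X_k|$, Lemma 3 still applies and gives the same conclusion. Sections 5 and 7 are unchanged.

## Appendix. Theorem 2 needs $q\ge1$

This appendix is not used above. When $\lambda>p-1$, the printed range $q\in[p/(1+\lambda),p)$ in [DM, Theorem 3.2] contains exponents below 1.

**Proposition 5.** *Let $p=2$ and $q\in(0,1)$. There is an example satisfying all the other hypotheses of Theorem 2, with $\rho=\frac12$ and $\theta^*=0$, in which $\sqrt n\,\bar\theta_{2n}\to\infty$ in probability. In particular, $\|\bar\theta_n-\theta^*\|_q$ is not $O(n^{-\rho})$.*

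*Proof.* Choose $\nu\in(2,1+1/q)$. Let $U\ge0$ satisfy $\mathbb P(U>u)=(1+u/(\nu-1))^{-\nu}$, so that $U$ has mean 1 and finite variance. Take $d=1$ and
$$h(y)=\tfrac12(y-2)_+,\qquad F(\theta,U)=F_j(\theta,U)=-\theta+h(\theta+1)+U-1\qquad(j\ge1).$$
Then $f(\theta)=-\theta+\frac12(\theta-1)_+$. Assumption (A) holds with $L=L'=\frac12$, and (B) holds with $H=-1$, $L''=1$ and $\lambda=2/q-1$. Assumptions (C1) and (C2) hold with $M=2$, $\alpha=\beta=1$, $\Gamma_1=2\|U-1\|_2$, $\Gamma_2=C_j=1$ and $\beta_1=0$.

Take
$$s=q/2,\qquad r=t=0,\qquad\gamma_0=b_0=\varepsilon_0=1,\qquad\sigma_0=\Gamma_1,\qquad\theta_0=0 .$$
Then $(1+r)/(s+r)=p/q=1+\lambda$. Only level 1 contributes to $Z_k$, and it uses a single sample $U_k$. Thus $y_k=\theta_k+1$ satisfies
$$y_k=(1-\gamma_k)y_{k-1}+\gamma_k\big(h(y_{k-1})+U_k\big).$$
As $h\ge0$ and $\gamma_k\le1$,
$$y_k\ge\sum_{j=1}^kz_{j,k},\qquad\text{where}\quad z_{j,k}=\gamma_jU_j\prod_{i=j+1}^k(1-\gamma_i)\ge0 .$$
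The function $h$ is nondecreasing and superadditive on $[0,\infty)$, so $h(y_k)\ge\sum_{j\le k}h(z_{j,k})$.

Suppose that $j\le n$ and $\gamma_jU_j\ge8$. For $j\le k\le j+1/(2\gamma_j)$, the product in $z_{j,k}$ is at least $1-(k-j)\gamma_j\ge\frac12$, so $h(z_{j,k})\ge1$. There are at least $1/(2\gamma_j)$ such integers $k$, and all are at most $2n$. Hence
$$\sum_{k=1}^{2n}h(y_k)\ge W_n:=\sum_{j=1}^n\frac{\mathbf 1\{\gamma_jU_j\ge8\}}{2\gamma_j}.$$
The summands of $W_n$ are independent, and
$$\mathbb EW_n\gtrsim n^{1-s(\nu-1)},\qquad\operatorname{Var}W_n\lesssim\sum_{j=1}^nj^{s(2-\nu)}\le n .$$
Since $s(\nu-1)<\frac12$, Chebyshev's inequality gives $W_n/\sqrt n\to\infty$ in probability. Finally, $\theta_k=h(y_k)-f(\theta_k)$, so
$$2n\,\bar\theta_{2n}\ge W_n-\sum_{k=1}^{2n}f(\theta_k).$$
By (9), the last sum has $L^2$ norm $O(\sqrt n)$. The claim follows. ∎
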